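# The homotopy type of surface group representation spaces with open boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan classified the connected components of the space of $\mathrm U(p)$-representations of a surface group whose boundary holonomies have no eigenvalue $1$. We determine the equivariant homotopy type of every component, for every genus, rank and positive number $n$ of boundary circles. The model is the space of framed holomorphic bundles on the closed surface with Harder–Narasimhan slopes in $(0,n)$. In genus zero each component is equivalent to an explicitly embedded affine Schubert variety. The homotopy models extend to every compact connected Lie group and to a large class of convex boundary conditions.

## 1. Introduction

### 1.1 Previous results

Consider a compact oriented surface of genus $g$ with $n\ge1$ boundary circles. Its fundamental group has generators $a_r,b_r,c_j$ and the relation $\prod_r[a_r,b_r]\,c_1\cdots c_n=1$. Let $\mathcal S_{g,n}(p)$ be the space of representations $\phi$ into $\mathrm U(p)$ such that no $\phi(c_j)$ has eigenvalue $1$. Write $\phi(c_j)=e^{i\Theta_j}$ with $0<\Theta_j<2\pi$, and let $\mathcal S^k_{g,n}(p)$ be the subset where $\sum_j\operatorname{tr}\Theta_j=2\pi k$. On this subset the signature of the flat bundle is $np-2k$.

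Wan [Wa, Theorem 1.1] proved that the components of $\mathcal S_{g,n}(p)$ are the sets $\mathcal S^k_{g,n}(p)$ with
$$p\le k\le (n-1)p\quad(g=0),\qquad 1\le k\le np-1\quad(g\ge1).$$
As he explains, this also follows from earlier convexity and connectedness theorems [AMM, FW, HL].

He also asks for the topology of each component, and answers this for the three-holed sphere. There the components are homotopy equivalent to Grassmannians and have contractible conjugation quotients. I know of no earlier determination of the homotopy type for general $g$ and $n$.

### 1.2 The main theorem

Let $G$ be a compact connected Lie group, with an invariant inner product on $\mathfrak g$. A **domain** is a nonempty, open, convex, $\operatorname{Ad}$-invariant subset of $\mathfrak g$. It is **small** if it lies in the convex set
$$\mathcal O=\{X:\|\operatorname{ad}X\|_{\rm op}<2\pi\}.$$
For $\mathbf a\in G^{2g}$ put $\operatorname{com}(\mathbf a)=\prod_r[a_r,b_r]$. For small domains $D_1,\dots,D_n$ define
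$$\mathcal S_g(D_1,\dots,D_n)=\Big\{(\mathbf a,X_1,\dots,X_n)\in G^{2g}\times\prod_jD_j:\ \operatorname{com}(\mathbf a)\,e^{X_1}\cdots e^{X_n}=1\Big\}.$$
This is a smooth $G$-manifold, because $\exp$ is a local diffeomorphism on $\mathcal O$. If $\exp$ is injective on each $D_j$, it is the space of representations with $\phi(c_j)\in\exp D_j$.

Wan's space is the case $G=\mathrm U(p)$, $D_j=\{i\Theta:0<\Theta<2\pi\}$. One may also confine the spectrum of each $\phi(c_j)$ to its own open arc, or take $G=\mathrm{SO}(p)$ or $\mathrm{Sp}(p)$ and exclude the eigenvalue $-1$.

Let $\Sigma$ be a closed Riemann surface of genus $g$, with base point $x_0$ and area form $\omega$ of total area $1$. For a principal $G$-bundle $P\to\Sigma$, let $\mathcal A(P)$ be the space of smooth connections, $\mathcal G(P)$ the gauge group, and $\mathcal G_0(P)$ the subgroup trivial at $x_0$. Put
$$\mathcal M=\bigsqcup_{[P]}\mathcal A(P)/\mathcal G_0(P).$$
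This is the $G$-space of bundles with connection and a framing at $x_0$. All function spaces carry the $C^\infty$ topology.

Write $K_A=-F_A$ for minus the curvature. The Yang–Mills flow from $A$ converges to a connection $A_\infty$ with $*K_{A_\infty}$ parallel [Rå]. The adjoint orbit $\mu(A)$ of $*K_{A_\infty}$ is the **type** of $A$. It is the Harder–Narasimhan type of the holomorphic bundle defined by $A$ (see [Da], and [AB, §10], [Tr] for general $G$). For $\mathrm U(p)$ its eigenvalues are $2\pi i$ times the Harder–Narasimhan slopes. For a domain $D$, put
$$\mathcal M_D=\{[A]\in\mathcal M:\mu(A)\subset D\}.$$

Finally, fix a maximal torus $T$ and put $\check T=\{\lambda\in\mathfrak t:e^\lambda=1\}$. Identify the affine Grassmannian with the space of based polynomial loops in $G$. Let $\mathrm{Gr}^\lambda$ be the orbit of the loop $s\mapsto e^{s\lambda}$ under the positive loop group $L^+G_{\mathbb C}$, and put
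$$\mathrm{Gr}_D=\bigcup_{\lambda\in\check T\cap D}\mathrm{Gr}^\lambda .$$

**Theorem 1.** *Let $D_1,\dots,D_n$ be small domains, $n\geq 1$, and let $D=D_1+\dots+D_n$ be their Minkowski sum.*

*(a) For every $g$, the space $\mathcal S_g(D_1,\dots,D_n)$ is $G$-equivariantly homotopy equivalent to $\mathcal M_D$.*

*(b) The space $\mathcal S_0(D_1,\dots,D_n)$ is $G$-equivariantly homotopy equivalent to $\mathrm{Gr}_D$.*

*(c) For $g=0$, the components correspond to the classes in $\pi_1(G)=\check T/(\text{coroot lattice})$ that meet $D$. For $g\ge1$, they correspond to the classes whose projection to the centre of $\mathfrak g$ lies in $D$.*

For Wan's domains, part (c) is his classification. Parts (a) and (b) give the whole homotopy type. Since the equivalences are equivariant, they also pass to the conjugation quotients.

### 1.3 The unitary case

Let $V^k$ be the set of matrix polynomials $\gamma(w)=A_1w+\dots+A_{n-1}w^{n-1}$ that are unitary for $|w|=1$ and satisfy $\gamma(1)=I_p$ and $\det\gamma=w^k$. Put $w_j=e^{2\pi ij/n}$.

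**Theorem 2 (genus zero).** *Let $p\le k\le(n-1)p$.*

*(a) $V^k$ is an affine Schubert variety. The map*
$$V^k\longrightarrow\mathcal S^k_{0,n}(p),\qquad\gamma\longmapsto\big(\gamma(w_{j-1})^{-1}\gamma(w_j)\big)_{j=1}^n,$$
*is an embedding and a $\mathrm U(p)$-equivariant homotopy equivalence.*

*(b) $\mathcal S^k_{0,n}(p)$ is simply connected. Its integral homology is free, with Poincaré polynomial*
$$\sum_{\substack{\mathbf d\in\{1,\dots,n-1\}^p\\ d_1+\dots+d_p=k}}t^{2c(\mathbf d)},\qquad c(\mathbf d)=\sum_{i<j}|d_i-d_j|-\#\{i<j:d_i>d_j\}.$$

*(c) For $n\le4$, every quotient $\mathcal S^k_{0,n}(p)/\mathrm U(p)$ is contractible. This fails for $n=5$: the quotient $\mathcal S^5_{0,5}(2)/\mathrm U(2)$ is homotopy equivalent to $S^3$.*

For example, $\mathcal S^6_{0,4}(3)$ has Poincaré polynomial $1+t^2+2t^4+2t^6+t^8$.

Write a Harder–Narasimhan type of rank $p$ and degree $k$ as $\mu=((p_1,k_1),\dots,(p_r,k_r))$, with $k_1/p_1>\dots>k_r/p_r$. Put
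$$d_\mu=\sum_{i<j}\big(p_jk_i-p_ik_j+(g-1)p_ip_j\big).$$
Let $P_{p,k}(t)$ be the gauge-equivariant Poincaré series of the semistable stratum. It is determined by the Atiyah–Bott recursion
$$\sum_\mu t^{2d_\mu}\prod_iP_{p_i,k_i}(t)=\frac{\prod_{j=1}^p(1+t^{2j-1})^{2g}}{(1-t^{2p})\prod_{j=1}^{p-1}(1-t^{2j})^2}.$$

**Theorem 3 (every genus).** *Suppose $\mathcal S^k=\mathcal S^k_{g,n}(p)$ is nonempty.*

*(a) $\mathcal S^k$ is equivariantly homotopy equivalent to the part of $\mathcal M$ consisting of bundles of degree $k$ with all Harder–Narasimhan slopes in $(0,n)$.*

*(b) Over every field, its $\mathrm U(p)$-equivariant Poincaré series is the finite sum*
$$\sum_{\mu:\ n>k_1/p_1,\ k_r/p_r>0}t^{2d_\mu}\prod_iP_{p_i,k_i}(t).$$

*(c) Let $p\ge2$ and $\kappa=\min(k,np-k)+(p-1)(g-1)$. The resulting map to the degree $k$ component of $\operatorname{Map}_*(\Sigma,B\mathrm U(p))$ is $(2\kappa-1)$-connected and is not $2\kappa$-connected. In particular,*
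$$\pi_i(\mathcal S^k)\cong\pi_i(\mathrm U(p))^{2g}\oplus\pi_{i+1}(\mathrm U(p))\qquad(1\le i\le2\kappa-2).$$

*(d) If $g\ge1$ and $k\in\{1,np-1\}$, then $\mathcal S^k/\mathrm U(p)$ is homotopy equivalent to the moduli space of stable bundles of rank $p$ and degree $k$ on $\Sigma$.*

### 1.4 Method and credits

The spaces $\mathcal S_g(D_1,\dots,D_n)$ are related to Jeffrey's extended moduli spaces [J]. They are also spaces of broken geodesics, of the kind that Bott, Tolman and Weitsman [BTW] use to approximate loop group spaces; see also [Wo]. Such approximations use sufficiently many short segments. Here $n$ is fixed, the segments may approach the cut locus, and the comparison is exact.

The main step is Proposition 6, which replaces the $n$ boundary conditions by a single bound on the Finsler length of a path. It uses the fusion product of [AMM] and a linearization lemma in the spirit of [Th] and [AMW]. We then turn the length bound into a bound on total curvature and apply the Yang–Mills flow. Convex invariant functionals of curvature come from [AB, §8], and their monotonicity along the flow is used in [DW]. In genus zero we use Pressley's energy flow [Pr], which Savelyev [Sa] related to Hofer length.

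## 2. From boundary conditions to a length bound

A **space over $G$** is a $G$-space $Y$ with a map $\pi:Y\to G$ that is equivariant for conjugation. Write $Y\sim Y'$ if there is a homotopy equivalence in which all maps and homotopies are equivariant and commute with the maps to $G$.

The product $Y*Y'$ is $Y\times Y'$ with the map $\pi(y)\pi'(y')$. It is associative and respects $\sim$. It is commutative up to the isomorphism $(y,y')\mapsto(y',\pi'(y')^{-1}\cdot y)$.

For a domain $D$, let $E(D)$ be $D$ with the map $\exp$. If $0\in D$, let
$$\nu_D(X)=\inf\{t>0:X\in tD\}.$$
This function is finite, nonnegative, invariant, convex and positively homogeneous, and $D=\{\nu_D<1\}$.

For a path $\xi:[0,m]\to\mathfrak g$, put $\operatorname{Hol}(\xi)=\gamma(m)$, where $\gamma^{-1}\gamma'=\xi$ and $\gamma(0)=1$. We use two spaces over $G$, both mapped to $G$ by $\operatorname{Hol}$ on $[0,1]$:

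- $\Lambda^{\rm per}(D)$ consists of the smooth $1$-periodic $\xi$ with $\int_0^1\nu_D(\xi)<1$.
- $\Lambda(D)\subset\Lambda^{\rm per}(D)$ consists of those that vanish to infinite order at the integers.

Both are convex. Fix a smooth nondecreasing $b:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and put $\rho=b'$.

**Lemma 4 (linearization).** *Let $D_1,\dots,D_m$ be domains containing $0$ whose sum $D$ is small. Then $\Lambda(D_1)*\dots*\Lambda(D_m)\sim E(D)$.*

*Proof.* By concatenation, regard $Y=\prod_j\Lambda(D_j)$ as a space of paths on $[0,m]$. We first construct an equivariant homeomorphism $\Psi:Y\to Y$ such that
$$\operatorname{Hol}(\Psi\zeta)=\exp\int_0^m\zeta.\tag{1}$$

The function $\chi(x)=(1-e^{-x})^{-1}-x^{-1}$ is holomorphic for $|x|<2\pi$. So $\chi(\operatorname{ad}X)$ is defined and smooth for $X\in\mathcal O$.

For $\zeta\in Y$ put $I(s)=\int_0^s\zeta$. The integral of $\zeta$ over any subinterval of $[j-1,j]$ lies in $D_j$, so $I(s)\in D\subset\mathcal O$. Solve
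$$u'u^{-1}=\chi(\operatorname{ad}I)\zeta,\qquad u(m)=1,$$
and set $\Psi\zeta=\xi=\operatorname{Ad}_{u^{-1}}\zeta$. Since the $\nu_{D_j}$ are invariant, $\xi\in Y$. The path $\gamma=u^{-1}e^Iu$ satisfies
$$\gamma^{-1}\gamma'=\operatorname{Ad}_{u^{-1}}\Big((1-e^{-\operatorname{ad}I})\chi(\operatorname{ad}I)\zeta+\frac{1-e^{-\operatorname{ad}I}}{\operatorname{ad}I}\,\zeta\Big)=\xi .$$
It runs from $1$ to $e^{I(m)}$, which proves (1).

To invert $\Psi$, observe that $Z=\operatorname{Ad}_{u^{-1}}I$ and $u$ satisfy
$$Z'=\xi+[Z,\chi(\operatorname{ad}Z)\xi],\quad Z(0)=0,\qquad u^{-1}u'=\chi(\operatorname{ad}Z)\xi.\tag{2}$$
Together with $u(m)=1$, these equations determine $u$, and hence $\zeta$, from $\xi$.

Conversely, take any $\xi\in Y$ and solve (2), with any initial value for $u$, as long as $Z\in\mathcal O$. Then $(\operatorname{Ad}_uZ)'=\operatorname{Ad}_u\xi$. Consequently $Z$ stays in the compact invariant set
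$$\sum_{j=1}^m\Big\{X:\ \nu_{D_j}(X)\le\int_{j-1}^j\nu_{D_j}(\xi),\ \ |X|\le\int_{j-1}^j|\xi|\Big\}\subset D.$$
So the solution exists on all of $[0,m]$. Multiply $u$ on the left by a constant so that $u(m)=1$. Then $\zeta=\operatorname{Ad}_u\xi$ lies in $Y$, has $I=\operatorname{Ad}_uZ$, and satisfies $\Psi\zeta=\xi$. Both constructions are equivariant, and both are continuous by continuous dependence for ordinary differential equations.

It remains to show that $(Y,\exp\int)\sim E(D)$. The sum map $\prod_jD_j\to D$ has local sections, obtained by varying the first coordinate. By convexity, a partition of unity gives a global continuous section $(\sigma_j)$. Averaging over $G$ makes it equivariant. Then $X\mapsto(\sigma_j(X)\rho)_j$ is an equivariant section of $\int:Y\to D$. The straight-line homotopy onto this section stays in $Y$ and preserves the integral. ∎

Put $\nu=\nu_D$. A **cut** of $\xi\in\Lambda^{\rm per}(D)$ is a sequence $0=s_0<\dots<s_n=1$ with $\int_{s_{j-1}}^{s_j}\nu(\xi)<1/n$ for all $j$. A cut determines the point
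$$\big((\xi\circ\psi_j)\,\psi_j'\big)_{j=1}^n\in\Lambda(D/n)^{*n},\qquad\psi_j=s_{j-1}+(s_j-s_{j-1})b,\tag{3}$$
which lies over $\operatorname{Hol}(\xi)$.

**Lemma 5 (subdivision).** *For every domain $D\ni0$ and every $n\ge1$, cutting defines an equivalence $\Lambda^{\rm per}(D)\sim\Lambda(D/n)^{*n}$. On any invariant subspace, two continuous invariant choices of cuts give maps that are equivariantly homotopic over $G$.*

*Proof.* Put $\delta=1-\int_0^1\nu(\xi)>0$. The equations $\int_0^{s_j}(\nu(\xi)+\delta)=j/n$ define a continuous invariant choice of cut. Let $R$ be the resulting map (3).

Given two cuts of $\xi$, let $\varepsilon>0$ be the least of the $2n$ numbers $1/n-\int_{s_{j-1}}^{s_j}\nu(\xi)$. The function $L(s)=\int_0^s\nu(\xi)+\varepsilon s$ is strictly increasing, and both cuts satisfy $L(s_j)-L(s_{j-1})\le1/n$. Interpolating the numbers $L(s_j)$ linearly therefore joins the two through cuts, continuously in all the data. This proves the second assertion.

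Let $J$ be concatenation, rescaled to $[0,1]$. Then $JR(\xi)=(\xi\circ\psi)\psi'$, where $\psi$ is a smooth nondecreasing degree one map of the circle that fixes $0$ and depends continuously on $\xi$. Deforming $\psi$ linearly to the identity preserves $\operatorname{Hol}$ and $\int\nu$. Hence $JR\simeq\mathrm{id}$.

For $RJ$, first replace the chosen cut by $s_j=j/n$. The resulting map reparametrizes each factor by $b$. Deforming $b$ linearly to the identity gives $RJ\simeq\mathrm{id}$. ∎

**Proposition 6.** *Let $D_1,\dots,D_n$ be small domains containing $0$. Their sum $D$ need not be small, and*
$$E(D_1)*\dots*E(D_n)\sim\Lambda^{\rm per}(D)\sim\Lambda(D).$$

*Proof.* By convexity, $D_j$ is the sum of $n$ copies of $D_j/n$. Lemma 4 therefore gives $E(D_j)\sim\Lambda(D_j/n)^{*n}$. The domain $D/n$ is small because $\mathcal O$ is convex. Reordering the $n^2$ factors and applying Lemma 4 twice more, we get
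$$E(D_1)*\dots*E(D_n)\sim\big(\Lambda(D_1/n)*\dots*\Lambda(D_n/n)\big)^{*n}\sim E(D/n)^{*n}\sim\Lambda(D/n)^{*n}.$$
Now apply Lemma 5, first with $n$ and then with $1$. ∎

We return to the setting of Theorem 1. Averaging over $G$ shows that each $D_j$ contains a central element $z_j$. From now on put
$$z=\sum_jz_j,\qquad D^0=D-z,\qquad\nu=\nu_{D^0}.$$
For a space $Y$ over $G$, put
$$\operatorname{Rep}(Y)=\{(\mathbf a,y)\in G^{2g}\times Y:\operatorname{com}(\mathbf a)\,e^z\,\pi(y)=1\}.$$
This construction turns $\sim$ into $G$-homotopy equivalence. Proposition 6, applied to the domains $D_j-z_j$, gives
$$\mathcal S_g(D_1,\dots,D_n)\simeq_G\operatorname{Rep}(\Lambda^{\rm per}(D^0))\simeq_G\operatorname{Rep}(\Lambda(D^0)).\tag{4}$$
Under these equivalences the central part of $\sum_jX_j$ becomes the central part of $z+\int\xi$.

## 3. Proof of Theorem 1(a)

**Lemma 7.** *Let $y\mapsto y_t$, $t\ge0$, be a continuous equivariant semiflow on a $G$-space. Let $\ell\ge0$ be a continuous invariant function that is nonincreasing along trajectories. Then the inclusion*
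$$\{\ell<1\}\subset\{y:\lim_{t\to\infty}\ell(y_t)<1\}$$
*is a $G$-homotopy equivalence.*

*Proof.* For $y$ in the larger set, $\ell(y_t)+1/t$ decreases strictly from $\infty$ to a limit below $1$. It equals $1$ at a unique time $\tau(y)$. The function $\tau$ is invariant, and it is continuous by strict monotonicity. The homotopy $y\mapsto y_{r\tau(y)}$, $0\le r\le1$, preserves both sets and ends in the smaller one. ∎

Since $\nu$ is invariant and positively homogeneous, it turns an $\operatorname{ad}P$-valued $2$-form into a nonnegative $2$-form. For a real $2$-form $\eta$ with $\int_\Sigma\eta=1$, put
$$\ell_\eta(A)=\int_\Sigma\nu(K_A-z\eta),\qquad\mathcal P_\eta=\{\ell_\eta<1\}\subset\mathcal M.$$
If $\eta'-\eta=d\beta$, then $A\mapsto A-z\beta$ is a $G$-homeomorphism $\mathcal P_\eta\to\mathcal P_{\eta'}$.

### Step 1: $\mathcal P_\omega\simeq_G\mathcal M_D$

We use the following facts about the Yang–Mills flow $\partial_tA=-d_A^*F_A$ on a closed surface. It exists for all time and converges in $W^{1,2}$ to a Yang–Mills connection [Rå]. On smooth connections it is a continuous gauge-equivariant semiflow, since it is obtained from a strictly parabolic equation for a Hermitian metric [Do2].

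Along the flow, $\Phi=*K_A-z$ satisfies $\partial_t\Phi=-d_A^*d_A\Phi$. For a smooth invariant convex function $\varphi$ on $\mathfrak g$, integration by parts gives
$$\frac d{dt}\int_\Sigma\varphi(\Phi)\,\omega=-\int_\Sigma\sum_{i=1}^2\operatorname{Hess}\varphi(\nabla_i\Phi,\nabla_i\Phi)\,\omega\le0.$$
Convolution with a radial mollifier approximates $\nu$ uniformly by such functions. Hence $\ell_\omega$ is nonincreasing.

The curvature converges in $L^2$ and $\nu$ is Lipschitz, so $\ell_\omega(A_t)\to\nu(\mu(A)-z)$. This limit is less than $1$ exactly when $\mu(A)\subset D$. Lemma 7 now applies. The argument also shows that $\mathcal M_D$ is open.

### Step 2: moving the curvature into a square

If $g\ge1$, choose a chain $\Gamma$ of $2g$ simple closed curves avoiding $x_0$. Thus consecutive curves meet once transversally, and the others are disjoint. If $g=0$, let $\Gamma$ be a point other than $x_0$.

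Identify the open disc $\Sigma\setminus\Gamma$ with the oriented plane with coordinates $(x,y)$, so that $x_0=(-1,0)$. Put
$$Q=[0,1]^2,\qquad\Sigma^\circ=\Sigma\setminus\operatorname{int}Q,\qquad\eta=\rho(x)\rho(y)\,dx\wedge dy,$$
with $\eta$ extended by zero. Let $\mathcal P^Q\subset\mathcal P_\eta$ consist of the connections that are flat on $\Sigma^\circ$.

There is a smooth homotopy $h_\tau:\Sigma\to\Sigma$, $0\le\tau\le1$, such that:

1. $h_0=\mathrm{id}$, and $h_\tau$ is a diffeomorphism for $\tau<1$;
2. $h_\tau(\Sigma^\circ)\subset\Sigma^\circ$;
3. $dh_1$ has rank at most one on $\Sigma^\circ$.

To construct it, give each curve a tubular neighbourhood $S^1\times(-1,1)$, disjoint from $Q$, which the other curves cross along fibres. On the fibres apply $r\mapsto(1-\tau)r+\tau\sigma(r)$. Here $\sigma$ is smooth and nondecreasing, vanishes near $0$, and equals $r$ for $|r|\ge1/2$. Each of these maps preserves every curve of the chain. So their composite $q_\tau$ has, at $\tau=1$, rank at most one on a neighbourhood $N$ of $\Gamma$. For $g=0$, use the same formula radially about the point $\Gamma$.

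Let $e_\tau$ be a compactly supported isotopy of the plane that expands $Q$ radially about its centre, far enough that $e_1(\Sigma^\circ)\subset N$. Then $h_\tau=q_\tau\circ e_\tau$ has the three properties.

The homotopy formula for differential forms gives a smooth family $\beta_\tau$ with $\beta_0=0$ and $d\beta_\tau=\eta-h_\tau^*\eta$. Given $A$, identify $h_\tau^*P$ with $P$ by $A$-parallel transport along the tracks of the homotopy, and put
$$H_\tau(A)=h_\tau^*A-z\beta_\tau.$$
This is continuous and gauge-equivariant, $H_0=\mathrm{id}$, and
$$K_{H_\tau(A)}-z\eta=h_\tau^*(K_A-z\eta).$$
By property 1 and continuity in $\tau$, the homotopy preserves $\ell_\eta$. By property 2 it preserves $\mathcal P^Q$. By property 3 it ends in $\mathcal P^Q$. Hence $\mathcal P^Q\simeq_G\mathcal P_\eta$.

### Step 3: $\mathcal P^Q\simeq_G\operatorname{Rep}(\Lambda(D^0))$

Let $Y$ be the convex set of smooth maps $f:\mathbb R^2\to\mathfrak g$ supported in $Q$ with $\iint\nu(f)<1$. Put $\xi_f(x)=\int f(x,y)\,dy$, and map $Y$ to $G$ by $\operatorname{Hol}(\xi_f)$. By convexity, $\xi_f|_{[0,1]}\in\Lambda(D^0)$. The linear map $f\mapsto\xi_f$ has the section $\xi\mapsto\xi(x)\rho(y)$, so the straight-line homotopy gives $Y\sim\Lambda(D^0)$. It remains to identify $\mathcal P^Q$ with $\operatorname{Rep}(Y)$.

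We take holonomy to be the inverse of parallel transport, so that it is multiplicative under concatenation. Choose free generators $a_r,b_r$ of $\pi_1(\Sigma\setminus Q,x_0)$ such that the clockwise loop $c$ around $Q$ satisfies $\prod_r[a_r,b_r]\,c=1$. A point of $\mathcal P^Q$ has holonomies $\mathbf a\in G^{2g}$.

Trivialize the bundle over the plane by transporting the framing along $y=0$ and then along vertical lines. In this trivialization
$$A=\alpha\,dx,\qquad\alpha(x,0)=0,\qquad K_A=\partial_y\alpha\,dx\wedge dy.$$
Thus $f=\partial_y\alpha-z\rho(x)\rho(y)$ lies in $Y$. The function $\alpha$ vanishes when $y\le0$ or $x\notin(0,1)$, and equals $\xi_f+z\rho$ when $y\ge1$. The holonomy of $c$ is therefore $e^z\operatorname{Hol}(\xi_f)$, and $(\mathbf a,f)\in\operatorname{Rep}(Y)$.

Conversely, a point $(\mathbf a,f)$ determines a framed flat bundle on $\Sigma\setminus Q$ and a connection $\alpha\,dx$ on the plane. On the annulus $\mathbb R^2\setminus Q$ both are flat with the same holonomy. They glue by a unique connection-preserving isomorphism that respects the framings. On a fixed cover by discs, the transition functions and connection forms depend continuously on $(\mathbf a,f)$. So the two constructions are inverse $G$-homeomorphisms.

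Steps 1–3 and (4) prove Theorem 1(a). ∎

These maps identify the central part of $\sum_jX_j$ with the integral of the central part of $K_A$. For $\mathrm U(p)$ we have $\int\operatorname{tr}K_A=2\pi i\deg$. For Wan's domains, $D=\{i\Theta:0<\Theta<2\pi n\}$. This proves Theorem 3(a).

## 4. Genus zero

### 4.1 Facts about loop groups

Write $w=e^{i\theta}=e^{2\pi is}$. Let $L^+$ and $L^-$ be the groups of smooth loops in $G_{\mathbb C}$ that extend holomorphically over $|w|<1$ and over $1<|w|\le\infty$, respectively. The space of smooth based loops is $\Omega G=LG_{\mathbb C}/L^+$. We use the following facts from [PS, Chapter 8, especially §§8.4 and 8.6].

**(L1)** $\Omega G$ is the disjoint union of the Birkhoff strata $B_\lambda$, $\lambda\in\check T$, each of which is contractible. The polynomial loops form a CW complex whose cells are the Bruhat cells $C_\lambda$, each a complex affine space. The unions over a Weyl orbit are $L^-\lambda$ and $\mathrm{Gr}^\lambda$, respectively.

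**(L2)** The stratum $B_0$ is open and is identified with $\{\gamma_-\in L^-:\gamma_-(\infty)=1\}$. The open set $U_\lambda=\lambda B_0$ is a product $B_\lambda\times C_\lambda$, whose two factors through $\lambda$ are $B_\lambda$ and $C_\lambda$.

**(L3)** In the Bruhat order, $\overline{C_\lambda}=\bigcup_{\lambda'\le\lambda}C_{\lambda'}$ and $U_\lambda\subset\bigcup_{\lambda'\le\lambda}B_{\lambda'}$. If $\lambda'\le\lambda$, then $\lambda'$ lies in the convex hull of the Weyl orbit of $\lambda$. Each component of $\Omega G$ has a least $\lambda$, which gives its only cell of dimension zero.

Put $U_D=\bigcup_{\lambda\in\check T\cap D}B_\lambda$ and
$$\ell(\gamma)=\int_0^1\nu(\gamma^{-1}\partial_s\gamma-z)\,ds .$$
For $g=0$, the substitution $\xi=\gamma^{-1}\partial_s\gamma-z$ identifies $\operatorname{Rep}(\Lambda^{\rm per}(D^0))$ with $\{\ell<1\}\subset\Omega G$.

### 4.2 Proof of Theorem 1(b)

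**Lemma 8.** *The set $\{\ell<1\}$ lies in $U_D$, and the inclusion is a $G$-homotopy equivalence.*

*Proof.* We recall the energy flow ([Pr], [PS, §8.9]). Represent $\gamma L^+$ by a loop $f$ that extends to a holomorphic $G_{\mathbb C}$-valued map on $1<|w|<\infty$, and put
$$\gamma_tL^+=f(e^tw)L^+ .$$
Two choices of $f$ differ by an entire map, so this is a well-defined equivariant semiflow.

On $U_\lambda$ we may take $f=\lambda\gamma_-$, depending continuously on $\gamma$. So the semiflow is continuous. On $B_\lambda$ we may take $f=\gamma_-\lambda$ with $\gamma_-\in L^-$. Then $\gamma_t$ converges smoothly to $\gamma_-(\infty)\lambda L^+$, which is a $G$-conjugate of $\lambda$. Hence $\ell(\gamma_t)\to\nu(\lambda-z)$. By Lemma 7, it remains to show that $\ell$ is nonincreasing.

Write $\gamma_t(w)=f(e^tw)q_t(w)$ with $q_t\in L^+$. Put $v=\gamma^{-1}\partial_t\gamma$ and $\xi=\gamma^{-1}\partial_\theta\gamma$. The operator $\partial_t+i\partial_\theta$ kills $f(e^{t+i\theta})$, so
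$$v+i\xi=q^{-1}(\partial_t+i\partial_\theta)q$$
extends holomorphically over the unit disc. Thus $v$ and $\xi$ extend to conjugate harmonic $\mathfrak g$-valued functions, and $\partial_\theta v=-\partial_r\xi$ on the circle. We also have $\partial_t\xi=\partial_\theta v+[\xi,v]$.

Let $\varphi$ be smooth, invariant and convex. Invariance gives $d\varphi_\xi([\xi,v])=0$, and convexity makes $\varphi(\xi)$ subharmonic on the disc. Therefore
$$\frac d{dt}\int\varphi(\xi)\,d\theta=-\int\partial_r\big(\varphi(\xi)\big)\,d\theta\le0 .$$
Approximating $X\mapsto\nu(2\pi X-z)$ by such functions finishes the proof. ∎

**Lemma 9.** *Let $D$ be any domain on which $\|\operatorname{ad}X\|$ is bounded. Then $\mathrm{Gr}_D\subset U_D$, and the inclusion is a weak equivalence on the fixed set of every closed subgroup $H\subset G$.*

*Proof.* First let $H$ be trivial, and work in one component of $\Omega G$. The central part of $\lambda$ is fixed there, so only finitely many $\lambda$ lie in $D$. By convexity and (L3), they form a lower set in the Bruhat order. List them as $\lambda_1,\dots,\lambda_N$ compatibly with that order, and put
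$$Z_i=\bigcup_{j\le i}C_{\lambda_j},\qquad Y_i=\bigcup_{j\le i}B_{\lambda_j}=\bigcup_{j\le i}U_{\lambda_j}.$$
Then $Z_i$ is a finite complex contained in the open set $Y_i$. For $\lambda=\lambda_i$, excision and (L2) give isomorphisms
$$H_*(Z_i,Z_{i-1})\cong H_*(Z_i,Z_i\setminus\lambda)\cong H_*(C_\lambda,C_\lambda\setminus\lambda)\cong H_*(U_\lambda,U_\lambda\setminus B_\lambda)\cong H_*(Y_i,Y_{i-1}),$$
all induced by inclusions. By induction, $Z_i\to Y_i$ is a homology isomorphism.

The complex $Z_i$ is simply connected, since it has one vertex and only even cells. The set $Y_1$ is contractible. For $i>1$, the set $Y_i$ is the union of $Y_{i-1}$ and the contractible set $U_\lambda$, and their intersection $U_\lambda\setminus B_\lambda$ is connected. So $Y_i$ is simply connected by van Kampen's theorem. Hence $Z_N\to Y_N$ is a weak equivalence.

For general $H$, let $G'$ be the identity component of its centralizer. Then $(\Omega G)^H=\Omega G'$. A Birkhoff or Bruhat factorization in $G'_{\mathbb C}$ is also one in $G_{\mathbb C}$. So the fixed sets of $U_D$ and $\mathrm{Gr}_D$ are the corresponding spaces for $G'$ and the domain $D\cap\mathfrak g'$. The first case applies to them. ∎

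By (4) and Lemmas 8 and 9, there is a $G$-map $\mathrm{Gr}_D\to\mathcal S_0(D_1,\dots,D_n)$ that is a weak equivalence on all fixed sets. The target is a smooth $G$-manifold, and each component of the source is a compact semialgebraic $G$-set. Both are therefore $G$-CW complexes [Il, PaS]. The equivariant Whitehead theorem proves Theorem 1(b). ∎

### 4.3 Proof of Theorem 2

**(a)** Write a polynomial loop as $\gamma=q\operatorname{diag}(w^{d_i})q'$ with $q,q'\in L^+$. All $d_i\ge1$ if and only if $\gamma/w$ is holomorphic at $0$. All $d_i\le n-1$ if and only if $w^{n-1}\gamma^{-1}$ is holomorphic at $0$. If $\gamma=\sum A_jw^j$, then $\gamma^{-1}=\sum A_j^*w^{-j}$. So $V^k$ is the degree $k$ component of $\mathrm{Gr}_D$.

Among the types that occur, there is a greatest one in the dominance order, of the form $\lambda=(n-1,\dots,n-1,r,1,\dots,1)$. Hence $V^k=\overline{\mathrm{Gr}^\lambda}$.

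For $\gamma\in V^k$ write $\gamma^{-1}\partial_s\gamma=2\pi iM$, with $M$ Hermitian. For $|w|=1$ and a unit vector $v$,
$$\partial_r|\gamma(rw)v|^2\big|_{r=1}=2\langle Mv,v\rangle .$$
Apply the maximum principle to $\gamma v/w$ inside the circle and to $\gamma v/w^{n-1}$ outside it. This gives $|\gamma(rw)v|\le r$ for $r\le1$, and $|\gamma(rw)v|\le r^{n-1}$ for $r\ge1$. Equality holds at $r=1$, so $1\le M\le n-1$.

Thus $\gamma^{-1}\partial_s\gamma\in D$ at every point. It follows that $\ell(\gamma)<1$ and that $s_j=j/n$ is a cut. Take $z_j=z/n$. Lemmas 5 and 4 give a $G$-homotopy equivalence
$$\{\ell<1\}\to\operatorname{Rep}\big(\Lambda(D^0/n)^{*n}\big)\to\operatorname{Rep}\big(E(D^0/n)^{*n}\big)=\mathcal S_{0,n}(p),$$
which sends $\gamma$ to its increments between consecutive cut points. By §4.2 its restriction $V^k\to\mathcal S^k_{0,n}(p)$ is a $G$-homotopy equivalence. By the second assertion of Lemma 5, we may use the cut $s_j=j/n$ on $V^k$. This gives the stated map.

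The increments determine all the values $\gamma(w_j)$, and these determine a polynomial of degree less than $n$. So the map is injective. It is an embedding because $V^k$ is compact.

**(b)** The Bruhat cell of $\operatorname{diag}(w^{d_1},\dots,w^{d_p})$ has complex dimension $c(\mathbf d)$ [PS, §8.4]. So $V^k$ is a connected complex with one cell of dimension $2c(\mathbf d)$ for each $\mathbf d$ in the sum.

**(c)** Let $W_a\subset\mathbb C^p$ be the subspace on which $\lambda$ acts by $w^a$, and put $G_\lambda=\prod_a\mathrm U(W_a)$. The orbit $\mathrm{Gr}^\lambda$ fibres over $G/G_\lambda$ [PS, §8.6]. The fibre is the unipotent group with Lie algebra
$$N_\lambda=\bigoplus_{0<m<a-b}w^m\operatorname{Hom}(W_b,W_a).$$
The exponential map therefore gives $\mathrm{Gr}^\lambda/G\cong N_\lambda/G_\lambda$.

Filter $V^k/G$ by adding these strata one at a time, compatibly with the dominance order. The stages are compact semialgebraic sets, so consecutive stages form CW pairs. The first stage is a point. The later successive quotients are the one-point compactifications of the spaces $N_\lambda/G_\lambda$, with $N_\lambda\ne0$.

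If $n\le4$, then $N_\lambda=\operatorname{Hom}(W_1,W_3)$. When this is nonzero, singular values identify $N_\lambda/G_\lambda$ with $[0,\infty)^r$ for some $r\ge1$. Its one-point compactification is a closed disc. By induction every stage is contractible.

If $(n,p,k)=(5,2,5)$, the types are $(3,2)$ and $(4,1)$. The first contributes a point, and the second contributes $\mathbb C^2/\mathrm U(1)\cong\mathbb R^3$. So $V^k/G\cong S^3$. ∎

## 5. The remaining assertions

We use these results of Atiyah and Bott [AB, §§2, 7, 10, 13, 14].

- The connections of a given type form a submanifold of finite even codimension in the affine space $\mathcal A=\mathcal A(P)$, and these strata are locally finite. For $g\ge1$, all strata except the semistable one have positive codimension.
- For $\mathrm U(p)$, the stratum of type $\mu$ has real codimension $2d_\mu$ and equivariant Poincaré series $\prod_iP_{p_i,k_i}$. Over every field, the equivariant Euler class of its normal bundle is not a zero divisor.
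- The map $\mathcal A\to\mathcal A/\mathcal G_0$ is a principal bundle, whose base has the weak homotopy type of a component of $\operatorname{Map}_*(\Sigma,BG)$.

By transversality, if a closed union of strata has real codimension at least $2\kappa$, then its complement is $(2\kappa-2)$-connected; see [DU] and [Ra, §4]. Let $\mathcal A_D\subset\mathcal A$ be the open set of connections whose type lies in $D$.

**Proof of Theorem 1(c).** For $g=0$, the proof of Lemma 9 shows that $\mathrm{Gr}_D$ meets each component of $\Omega G$ in a connected or empty set. The assertion follows from Theorem 1(b).

For $g\ge1$, the semistable stratum is dense and connected. So the open set $\mathcal A_D$ is nonempty exactly when it contains that stratum, and then it is connected. The semistable type is the central projection of the class of $P$ in $\pi_1(G)$. ∎

**Proof of Theorem 3(b).** By part (a), $H^*_{\mathrm U(p)}(\mathcal S^k)\cong H^*_{\mathcal G}(\mathcal A_D)$. The open set $\mathcal A_D$ is a finite union of strata. Add them one at a time, keeping the union open. The Euler class property splits each Thom–Gysin sequence into short exact sequences. Summing the contributions gives the formula. ∎

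**Proof of Theorem 3(c).** We first show that $\kappa$ is the least value of $d_\mu$ on the nonempty strata outside $\mathcal A_D$.

Let $L$ be a line bundle of degree $n$. The operation $E\mapsto E^*\otimes L$ preserves $d_\mu$ and replaces $k$ by $np-k$. It exchanges bundles having a slope $\ge n$ with bundles having a slope $\le0$. So it suffices to show that the minimum over types with a slope $\le0$ is $k+(p-1)(g-1)$.

Suppose $g\ge1$. The last block $(r,e)$ has $e\le0$, and $1\le r\le p-1$ because $k>0$. Every term of $d_\mu$ is positive. Keeping only those that involve the last block gives
$$d_\mu\ge rk-pe+(g-1)r(p-r)\ge k+(g-1)(p-1).$$

Suppose $g=0$. Then $E$ is a sum of line bundles of degrees $d_1\ge\dots\ge d_p$ with $d_p\le0$, and
$$d_\mu=\sum_{d_i>d_j}(d_i-d_j-1)\ge\sum_{i<p}(d_i-d_p-1)\ge k-(p-1).$$

In both cases equality holds for the direct sum of the trivial line bundle and a generic bundle of rank $p-1$ and degree $k$.

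It follows that $\mathcal A_D$ is $(2\kappa-2)$-connected. Since $\mathcal A$ is contractible, $\mathcal A_D$ is the homotopy fibre of $\mathcal A_D/\mathcal G_0\to\mathcal A/\mathcal G_0$. So this map is $(2\kappa-1)$-connected. By part (b) and the Atiyah–Bott recursion,
$$\dim H^{2\kappa}_{\mathcal G}(\mathcal A_D)<\dim H^{2\kappa}_{\mathcal G}(\mathcal A).$$
A $2\kappa$-connected equivariant map would induce an injection in this degree, so the map is not $2\kappa$-connected.

Finally, the components of $\operatorname{Map}_*(\Sigma,B\mathrm U(p))$ are all homotopy equivalent, through the action of $\pi_2B\mathrm U(p)$ given by the pinch map $\Sigma\to\Sigma\vee S^2$. Their $i$-th homotopy group is therefore $[S^i\wedge\Sigma,B\mathrm U(p)]_*$. For $i\ge2$, the stated formula follows from $S^1\wedge\Sigma\simeq S^3\vee\bigvee^{2g}S^2$. For $i=1$, the group is $[\Sigma,\mathrm U(p)]_*=H^1(\Sigma;\mathbb Z)=\mathbb Z^{2g}$, which agrees with the formula. ∎

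**Proof of Theorem 3(d).** If $k=1$ and all slopes are positive, the Harder–Narasimhan filtration has only one block. So $\mathcal A_D$ is the semistable stratum, which equals the stable locus because rank and degree are coprime. The symmetry $E\mapsto E^*\otimes L$ gives the same conclusion for $k=np-1$.

By the Narasimhan–Seshadri theorem in Donaldson's form [Do1], each stable $A$ has a unique Hermitian endomorphism $\sigma(A)$ with $\int\operatorname{tr}\sigma(A)\,\omega=0$ such that $e^{\sigma(A)}\cdot A$ has constant central curvature. Uniqueness makes $\sigma$ gauge-equivariant. It is continuous by the implicit function theorem, since the kernel of the linearized equation consists of the constant scalars.

The homotopy $A\mapsto e^{t\sigma(A)}\cdot A$ therefore retracts $\mathcal A_D/\mathcal G$ onto the space of gauge classes with constant central curvature. This is the moduli space of stable bundles. By part (a), $\mathcal A_D/\mathcal G\simeq\mathcal S^k/\mathrm U(p)$. ∎

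## References

[AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998).

[AMW] A. Alekseev, E. Meinrenken, C. Woodward, *Linearization of Poisson actions and singular values of matrix products*, arXiv:math/0012112.

[BTW] R. Bott, S. Tolman, J. Weitsman, *Surjectivity for Hamiltonian loop group spaces*, Invent. Math. 155 (2004).

[Da] G. Daskalopoulos, *The topology of the space of stable bundles on a compact Riemann surface*, J. Differential Geom. 36 (1992).

[Do1] S. Donaldson, *A new proof of a theorem of Narasimhan and Seshadri*, J. Differential Geom. 18 (1983).

[Do2] S. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

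[DU] G. Daskalopoulos, K. Uhlenbeck, *An application of transversality to the topology of the moduli space of stable bundles*, Topology 34 (1995).

[DW] G. Daskalopoulos, R. Wentworth, *Convergence properties of the Yang–Mills flow on Kähler surfaces*, J. Reine Angew. Math. 575 (2004).

[FW] E. Falbel, R. Wentworth, *Eigenvalues of products of unitary matrices and Lagrangian involutions*, Topology 45 (2006).

[HL] N.-K. Ho, C.-C. M. Liu, *Connected components of spaces of surface group representations II*, Int. Math. Res. Not. (2005).

[Il] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).

[J] L. Jeffrey, *Extended moduli spaces of flat connections on Riemann surfaces*, Math. Ann. 298 (1994).

[PaS] D. H. Park, D. Y. Suh, *Linear embeddings of semialgebraic $G$-spaces*, Math. Z. 242 (2002).

[Pr] A. Pressley, *The energy flow on the loop space of a compact Lie group*, J. London Math. Soc. 26 (1982).

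[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[Ra] D. Ramras, *Yang–Mills theory over surfaces and the Atiyah–Segal theorem*, Algebr. Geom. Topol. 8 (2008).

[Rå] J. Råde, *On the Yang–Mills heat equation in two and three dimensions*, J. Reine Angew. Math. 431 (1992).

[Sa] Y. Savelyev, *Virtual Morse theory on $\Omega\mathrm{Ham}(M,\omega)$*, arXiv:0804.0059.

[Th] R. C. Thompson, *Proof of a conjectured exponential formula*, Linear Multilinear Algebra 19 (1986).

[Tr] S. Trautwein, *A survey of the GIT picture for the Yang–Mills equation over Riemann surfaces*, arXiv:1511.08122.

[Wa] X. Wan, *Topological components of surface group representations into the unitary group*, arXiv:2609.30603.

[Wo] C. Woodward, *The Yang–Mills heat flow on the moduli space of framed bundles on a surface*, arXiv:math/0211231.
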